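\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\intd}{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}

\title{An extensible Tchakaloff theorem:\\ nested positive formulas with one node per moment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By Tchakaloff's theorem, any $n$ integrable functions are integrated exactly by a positive formula with at most $n$ nodes. The nodes change with $n$, so earlier function values are lost when the accuracy is increased. We prove that this loss can always be avoided. For every probability measure on a standard Borel space and every infinite sequence of integrable functions, there are nested positive formulas such that the $n$-th one has at most $n$ nodes and is exact for the first $n$ functions. In particular, every probability measure on the real line with finite moments and infinite support, including the Hermite and Laguerre weights, has a single sequence of nodes all of whose interpolatory formulas have nonnegative weights. The formulas can be chosen as an unbiased reverse martingale. This gives almost sure convergence for every integrable function whenever the given functions have dense span in $L^1$. A variant, exact for the first $n/16$ functions, also gains the Monte Carlo factor $n^{-1/2}$ for every $n$.
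\end{abstract}

\noindent\textbf{Keywords.} Nested quadrature, positive weights, interpolatory formulas, Tchakaloff's theorem, Steinitz' method, reverse martingale

\smallskip
\noindent\textbf{AMS subject classifications.} 65D30, 65D32, 41A55, 60G42

\section{Introduction}\label{sec:intro}

When an integrand is expensive to evaluate, the number of evaluations is rarely fixed in advance. One refines until the result is good enough, and each refinement should reuse all values computed so far.

\subsection{Problem Statement}

Let $\mu$ be a probability measure on a standard Borel space $\Omega$, for instance a Borel subset of $\R^d$, and put $I[f]=\int_\Omega f\intd\mu$. Let $\varphi_1\equiv 1,\varphi_2,\varphi_3,\dots$ be real-valued, integrable Borel functions, and let
\[
\F_K=\operatorname{span}\{\varphi_1,\dots,\varphi_K\}.
\]
A \emph{positive cubature formula (CF)} is a functional
\[
C[f]=\sum_{i}w_if(x_i),\qquad x_i\in\Omega,\quad w_i>0,\quad \sum_i w_i=1,
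\]
with finitely many distinct nodes $x_i$. We identify it with the probability measure $\sum_iw_i\delta_{x_i}$ and write $\supp C$ for its set of nodes. It is \emph{$\F_K$-exact} if $C[f]=I[f]$ for all $f\in\F_K$.

We ask for an infinite sequence $(C_n)_{n\in\N}$ of positive CFs with three properties:
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} $C_n$ has at most $n$ nodes.
\item\label{P2} The formulas are \emph{nested}, that is, $\supp C_n\subset\supp C_{n+1}$.
\item\label{P3} $C_n$ is $\F_n$-exact.
\end{enumerate}
The basic case is $\Omega\subset\R$ with $\varphi_k(x)=x^{k-1}$. A solution then yields one sequence of points for which no interpolatory formula on an initial segment has a negative weight.

\subsection{Previous Works}

Without \ref{P2}, the answer is classical \cite{tchakaloff,richter,bayer}.

\begin{theorem}[Tchakaloff, Richter]
For each $n$ there is an $\F_n$-exact positive CF with at most $n$ nodes.
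\end{theorem}

Nested positive formulas are known for special weights. The Clenshaw--Curtis formulas are positive \cite{imhof} and are nested when the number of subintervals is doubled. Kronrod-type extensions of Gaussian formulas need not be positive, or even have real nodes, for the Hermite and Laguerre weights \cite{kahaner}; see \cite{genz} for finitely many nested formulas for the Hermite weight. Weighted Leja sequences \cite{narayan} add one node at a time, but do not guarantee positivity.

For general measures there are two approaches. The first removes nodes one by one from a large formula, using Steinitz' method \cite{steinitz,davis}. This is the work closest to ours. It was used by van den Bos, Koren and Dwight \cite{bos2017} to obtain \emph{finite} nested families; see also the pruning results in \cite{belik}. The small formulas in such a family depend on the large one, and the family cannot in general be continued.

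The second approach adds nodes. A single node cannot always be added without losing positivity \cite{bos2021}, and the method of \cite{bos2020} may have to add several. Least squares formulas on a fixed equidistributed sequence \cite{glaubitz} are nested, positive and exact once enough nodes are used, but the number of nodes observed there grows roughly quadratically in the dimension of the space. To our knowledge, it was not known whether \ref{P1}--\ref{P3} can hold together for all $n$ for a general measure, even on the real line.

Unequal weights are essential here. Equal-weight extensible formulas cannot converge faster than $n^{-1}$ along all $n$ \cite{owen}. Weighted compound formulas that do so are constructed in \cite{hickernell}.

\subsection{Our Contribution}

We answer the question affirmatively, with no assumption beyond integrability. Our formulas are random, and almost every realization is a deterministic solution.

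\begin{theorem}\label{thm:A}
There is a random sequence of positive CFs that almost surely satisfies \ref{P1}, \ref{P2} and \ref{P3}. It is an unbiased reverse martingale in the sense of Definition~\ref{def:cons}.
\end{theorem}

Giving up a constant factor in the exactness reduces the variance by a factor of order $n$.

\begin{theorem}\label{thm:B}
There is an unbiased reverse martingale of positive CFs that almost surely satisfies \ref{P1} and \ref{P2}, such that $C_n$ is $\F_{\lceil n/16\rceil}$-exact and
\[
\E\,\big|C_n[f]-I[f]\big|^2\le\frac{768}{n}\,\inf_{s\in\F_{\lceil n/16\rceil}}\|f-s\|_{L^2(\mu)}^2
\]
for all $n\in\N$ and all $f\in L^2(\mu)$.
\end{theorem}

The proofs remove nodes from larger and larger formulas and pass to a limit. Two things can go wrong in that limit. Nodes can escape to infinity and take moments with them, and a node can have positive weight in one formula and weight zero in the next. Both are ruled out by making each removal unbiased.

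The unbiased two-sided step comes from the cube method of Deville and Till\'e \cite{deville}. The random walk behind Theorem~\ref{thm:B} adapts the walks of Lovett and Meka \cite{lovett} and Bansal \cite{bansal}. The new point is their use to build one infinite sequence.

\subsection{Implications and Potential Applications}

Theorem~\ref{thm:A} gives stable nested interpolatory formulas for every measure on the line with finite moments. It also gives nested formulas of every total degree $m$ on $\R^d$ with at most $\binom{m+d}{d}$ nodes. Theorem~\ref{thm:B} gives a single positive, unbiased, extensible method that has the optimal randomized rate on all periodic Sobolev spaces and for all $n$.

\subsection{Advantages and Pitfalls}

The results need no compactness, continuity or density of $\mu$, and the node count in Theorem~\ref{thm:A} cannot be improved in general. They have two limitations.

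First, the infinite sequence comes from a compactness argument. We do not give an algorithm that outputs its $n$-th node.

Second, $C_n$ may have fewer than $n$ nodes, and then a later step may add several at once. In terms of a fixed list of points, the newest points may carry weight zero for a while. This is unavoidable in general (Remark~\ref{rem:sharp}). We do not decide whether it can be avoided for polynomials and Lebesgue measure on an interval.

\subsection{Outline}

Section~\ref{sec:prelim} introduces reverse martingales of formulas and two ways of removing nodes. Section~\ref{sec:main} proves the theorems. Section~\ref{sec:error} treats convergence, Section~\ref{sec:app} contains applications, and Section~\ref{sec:end} concludes.

\section{Preliminaries: Reverse Martingales and Node Removal}\label{sec:prelim}

The map $(\varphi_k)_{k\in\N}:\Omega\to\R^\N$ is Borel. By \cite[Theorem 13.11]{kechris}, there is therefore a Polish topology on $\Omega$ that generates the given Borel sets and makes every $\varphi_k$ continuous. We use this topology throughout Sections~\ref{sec:prelim} and~\ref{sec:main}. The set $\mathcal P(\Omega)$ of probability measures, with the topology of weak convergence, is then Polish as well. For $\nu\in\mathcal P(\Omega)$ we write $\nu[f]=\int f\intd\nu$.

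\subsection{Reverse Martingales of Formulas}

\begin{definition}\label{def:cons}
A random sequence $(C_n)_{n\in\N}$ of positive CFs is a \emph{reverse martingale with mean $\nu$} if, for all $n$ and all bounded Borel functions $f$,
\[
\E\,C_n[f]=\nu[f],\qquad
\E\big(C_n[f]\,\big|\,C_{n+1},C_{n+2},\dots\big)=C_{n+1}[f].
\]
It is \emph{unbiased} if $\nu=\mu$.
\end{definition}

By monotone convergence, both identities extend to all $\nu$-integrable Borel functions. In particular, the nodes almost surely avoid any given $\nu$-null set.

\begin{lemma}\label{lem:nested}
Let $(C_n)$ be a reverse martingale with mean $\nu$. Then \ref{P2} holds almost surely. Moreover, for $g\in L^2(\nu)$,
\begin{equation}\label{eq:jensen}
\E\,\big|C_n[g]-\nu[g]\big|^2\le\E\,C_n[g]^2\le\nu[g^2].
\end{equation}
\end{lemma}

\begin{proof}
The identity
\[
\E\int F(x,C_{n+1})\,C_n(\mathrm dx)=\E\int F(x,C_{n+1})\,C_{n+1}(\mathrm dx)
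\]
holds for bounded Borel products $F(x,Q)=f(x)h(Q)$. By the monotone class theorem, it holds for all bounded Borel functions $F$ on $\Omega\times\mathcal P(\Omega)$.

The map $(x,Q)\mapsto Q(\{x\})$ is upper semicontinuous, so we may take for $F$ the indicator of $\{Q(\{x\})=0\}$. The right-hand side is then zero. Hence $C_n$ almost surely has no mass outside $\supp C_{n+1}$, which is \ref{P2}.

In \eqref{eq:jensen}, the first inequality bounds a variance by a second moment. The second follows from $C_n[g]^2\le C_n[g^2]$.
\end{proof}

\subsection{Removing One Node}

The next lemma is Steinitz' step (see, e.g., the appendix of \cite{glaubitz}) with the random choice of direction from \cite{deville}.

\begin{lemma}\label{lem:one}
Let $\nu$ be a positive CF with at most $n+1$ nodes, and let $1\le K\le n$. There is a random positive CF $\nu'$ with at most $n$ nodes such that $\E\nu'=\nu$ and $\nu'=\nu$ on $\F_K$.
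\end{lemma}

\begin{proof}
If $\nu$ has at most $n$ nodes, take $\nu'=\nu$. Otherwise write $\nu=\sum_{i=1}^{n+1}w_i\delta_{x_i}$ with all $w_i>0$. Since $K<n+1$, there is a vector $u\neq0$ with $\sum_iu_i\varphi_k(x_i)=0$ for $k\le K$. As $\varphi_1\equiv1$, it has entries of both signs.

Let $t_\pm>0$ be the largest numbers with $w\pm t_\pm u\ge0$. Replace $w$ by
\begin{equation}\label{eq:step}
w+t_+u\ \text{ with probability }\frac{t_-}{t_++t_-},\qquad
w-t_-u\ \text{ with probability }\frac{t_+}{t_++t_-}.
\end{equation}
This step has mean zero and preserves the first $K$ moments. In either case some weight becomes zero, and we delete the corresponding nodes.
\end{proof}

\subsection{Removing a Fixed Fraction of the Nodes}

With fewer moments to preserve, the step can be spread over many orthogonal directions.

\begin{lemma}\label{lem:many}
Let $a\in\N$ and let $\nu$ be a positive CF with at most $16a$ nodes. There is a random positive CF $\nu'$, taking countably many values and having at most $14a$ nodes, such that $\E\nu'=\nu$, $\nu'=\nu$ on $\F_a$, and
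\[
\E\,\big|\nu'[g]-\nu[g]\big|^2\le\frac3a\,\nu[g^2]\qquad\text{for every }g:\Omega\to\R.
\]
\end{lemma}

\begin{proof}
Adding terms of weight zero, write $\nu=\sum_{i=1}^{16a}w_i\delta_{x_i}$ with $w_1\le\dots\le w_{16a}$. Then $w_i\le1/(8a)$ for $i\le8a$.

\emph{The walk.} We define a random walk $y$ in $[-1,1]^{8a}$, starting at $0$. Call the coordinate $i$ \emph{free} if $|y_i|<1$. The walk stops once at most $2a$ coordinates are free. Otherwise, let $U$ be the space of vectors $u$ that vanish outside the free coordinates and satisfy
\begin{equation}\label{eq:constraints}
\sum_{i\le8a}u_i=0,\qquad \sum_{i\le8a}u_iw_i\varphi_k(x_i)=0\quad(k\le a).
\end{equation}
Its dimension is at least $(2a+1)-(a+1)=a$. Fix an orthonormal basis of $U$ and pick one of its elements $u$ uniformly at random. Let $t_\pm\in(0,1]$ be the largest numbers in this interval with $y\pm t_\pm u\in[-1,1]^{8a}$. Move to $y+t_+u$ or $y-t_-u$ with the probabilities in \eqref{eq:step}. The walk is a bounded martingale. Given $u$, the signed step length has variance $t_+t_-\le1$.

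\emph{Number of steps.} Let $\Psi$ be $|y|^2$ plus twice the number of coordinates that are not free, so that $0\le\Psi\le24a$. In each step, the first term increases by $t_+t_-$ in expectation and the second does not decrease. If $t_+=t_-=1$, the expected increase of $\Psi$ is thus at least $1$. Otherwise the shorter of the two steps reaches a new face of the cube, and this happens with probability at least $1/2$. The expected increase is again at least $1$. Hence the number $T$ of steps satisfies $\E T\le24a$.

\emph{The new formula.} With the final value of $y$, put
\[
\nu'=\nu+\sum_{i\le8a}y_iw_i\delta_{x_i}.
\]
Its weights are nonnegative and $\E\nu'=\nu$. By \eqref{eq:constraints}, $\nu'=\nu$ on $\F_a$ and $\sum_iy_i=0$.

Let $p$, $q$ and $r$ count the coordinates that equal $1$, equal $-1$, and are free. Then $p+q+r=8a$, and $\sum_iy_i=0$ gives $p\le q+r$. Therefore $q\ge4a-r\ge2a$. At least $2a$ of the $16a$ weights of $\nu'$ vanish, so it has at most $14a$ nodes.

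\emph{Variance.} Let $b_i=w_ig(x_i)$ for $i\le8a$. By Bessel's inequality, each increment of $\langle b,y\rangle$ has conditional variance at most $|b|^2/\dim U\le|b|^2/a$. Martingale increments are orthogonal, so
\[
\E\,\big|\nu'[g]-\nu[g]\big|^2=\E\langle b,y\rangle^2\le\frac{|b|^2}{a}\,\E T\le24\sum_{i\le8a}w_i^2g(x_i)^2\le\frac3a\,\nu[g^2].\qedhere
\]
\end{proof}

\section{Nested Positive and Exact Cubature Formulas}\label{sec:main}

We first treat finitely supported measures and then pass to the limit. The following definition covers both theorems.

\begin{definition}
Let $K(n)\in\N$ and $c_n>0$ for $n\in\N$. A \emph{$(K,c)$-chain} for $\nu\in\mathcal P(\Omega)$ is a reverse martingale $(C_n)$ of positive CFs with mean $\nu$ such that, for all $n$:
\begin{enumerate}[label=(\roman*)]
\item\label{i} $C_n$ has at most $n$ nodes almost surely;
\item\label{ii} $C_n=\nu$ on $\F_{K(n)}$ almost surely;
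\item\label{iii} $\E\,|C_n[g]-\nu[g]|^2\le c_n\,\nu[g^2]$ for all $g\in L^2(\nu)$.
\end{enumerate}
\end{definition}

\subsection{Finitely Supported Measures}

\begin{lemma}\label{lem:finite}
Every finitely supported $\nu\in\mathcal P(\Omega)$ has a $(K,c)$-chain in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item $K(n)=n$ and $c_n=1$;
\item $K(n)=\lceil n/16\rceil$ and $c_n=768/n$.
\end{enumerate}
\end{lemma}

\begin{proof}
All removals below use fresh randomness. They therefore produce a reverse martingale with mean $\nu$. Only countably many formulas can occur, so no measurability question arises.

(a) Put $C_n=\nu$ for $n\ge|\supp\nu|$. For smaller $n$, obtain $C_n$ from $C_{n+1}$ by Lemma~\ref{lem:one} with $K=n$. Then \ref{i} and \ref{ii} hold by downward induction, and \ref{iii} is \eqref{eq:jensen}.

(b) Let $a_0=7$ and $a_j=\lfloor8a_{j-1}/7\rfloor$. Since $\lfloor x\rfloor\ge x/2$ for $x\ge1$, we have
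\[
\tfrac{15}{14}\,a_{j-1}\le a_j\le\tfrac87\,a_{j-1},\qquad\text{and hence}\qquad\sum_{i>j}\frac1{a_i}\le\frac{14}{a_j}.
\]
Choose $J$ with $16a_J\ge|\supp\nu|$ and put $\nu_j=\nu$ for $j\ge J$. For $j=J,\dots,1$, obtain $\nu_{j-1}$ from $\nu_j$ by Lemma~\ref{lem:many} with $a=a_j$. This can be iterated because $14a_j\le16a_{j-1}$.

Thus $\nu_j$ has at most $16a_j$ nodes and agrees with $\nu$ on $\F_{a_{j+1}}$. The increments $\nu_{i-1}[g]-\nu_i[g]$ are orthogonal and $\E\,\nu_i[g^2]=\nu[g^2]$. Therefore
\[
\E\,\big|\nu_j[g]-\nu[g]\big|^2\le\sum_{i>j}\frac{3}{a_i}\,\nu[g^2]\le\frac{42}{a_j}\,\nu[g^2].
\]
Put $C_n=\nu_j$ for $16a_j\le n<16a_{j+1}$. Then $\lceil n/16\rceil\le a_{j+1}$ and $a_j\ge\frac78a_{j+1}>\frac{7n}{128}$, so that $42/a_j<768/n$. This gives \ref{i}--\ref{iii} for $n\ge112$.

For $n=111,\dots,1$, obtain $C_n$ from $C_{n+1}$ by Lemma~\ref{lem:one} with $K=\lceil n/16\rceil$. In this range $c_n\ge1$, so \ref{iii} follows from \eqref{eq:jensen}.
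\end{proof}

\subsection{Passage to the Limit}

\begin{proposition}\label{prop:limit}
If every finitely supported probability measure on $\Omega$ has a $(K,c)$-chain, then so does $\mu$.
\end{proposition}

\begin{proof}
Consider the empirical measures $\mu_N$ of an independent sample from $\mu$. By the strong law of large numbers and Varadarajan's theorem \cite[Theorem 11.4.1]{dudley}, we can fix a realization for which
\begin{equation}\label{eq:empirical}
\mu_N\to\mu\ \text{ weakly},\qquad \mu_N[\varphi_k]\to I[\varphi_k],\qquad \mu_N[|\varphi_k|]\to I[|\varphi_k|]\quad(k\in\N).
\end{equation}
Let $(C_n^N)_{n\in\N}$ be a $(K,c)$-chain for $\mu_N$. We regard it as a random element of the Polish space $\mathcal P(\Omega)^\N$.

\emph{Step 1: Tightness.} Let $\varepsilon>0$. By Prokhorov's theorem there are compact sets $A_j\subset\Omega$ with $\mu_N(\Omega\setminus A_j)\le\varepsilon4^{-j}$ for all $N,j\in\N$. The set
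\[
\mathcal K=\{Q\in\mathcal P(\Omega): Q(\Omega\setminus A_j)\le2^{-j}\text{ for all }j\}
\]
is closed and tight, hence compact. Since $\E C_n^N=\mu_N$, Markov's inequality gives
\[
\PP(C_n^N\notin\mathcal K)\le\sum_{j\ge1}\varepsilon2^{-j}=\varepsilon\qquad\text{for all $n$ and $N$.}
\]
Each coordinate is therefore tight, and so is the whole sequence in the countable product. Along a subsequence, $(C_n^N)_n$ converges in law to a random sequence $(C_n)_n$ of probability measures. We show that this is a $(K,c)$-chain for $\mu$.

\emph{Step 2: Number of nodes.} If the support of a measure contains $n+1$ points, then $n+1$ disjoint open sets have positive mass. By the portmanteau theorem, this is an open condition on the measure. So the measures with at most $n$ support points form a closed set. A second application of the portmanteau theorem gives \ref{i}. In particular, each $C_n$ is a positive CF.

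\emph{Step 3: Martingale property.} Let $f$ be bounded and continuous, and let $H$ be a bounded continuous function on $\mathcal P(\Omega)^m$. The identities
\[
\E\,C_n^N[f]=\mu_N[f],\qquad
\E\Big(\big(C_n^N[f]-C_{n+1}^N[f]\big)\,H(C_{n+1}^N,\dots,C_{n+m}^N)\Big)=0
\]
involve bounded continuous functions on $\mathcal P(\Omega)^\N$, so they pass to the limit. The monotone class theorem, applied first in $H$ and then in $f$, shows that $(C_n)$ is a reverse martingale with mean $\mu$.

\emph{Step 4: Exactness.} Let $\varphi=\varphi_k$ with $k\le K(n)$. For $R>0$, the truncation $\varphi^R=\max(-R,\min(\varphi,R))$ is bounded and continuous, and $|\varphi-\varphi^R|=|\varphi|-|\varphi^R|$. Since $C_n^N[\varphi]=\mu_N[\varphi]$ and $\E C_n^N=\mu_N$,
\[
\E\,\big|C_n^N[\varphi^R]-\mu_N[\varphi]\big|\le\E\,C_n^N\big[|\varphi-\varphi^R|\big]=\mu_N[|\varphi|]-\mu_N[|\varphi^R|].
\]
Letting $N\to\infty$ along the subsequence and using \eqref{eq:empirical}, we get
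\[
\E\,\big|C_n[\varphi^R]-I[\varphi]\big|\le I[|\varphi|]-I[|\varphi^R|].
\]
As $R\to\infty$, the right-hand side tends to zero. Also $C_n[\varphi^R]\to C_n[\varphi]$, because $C_n$ has finitely many nodes. Fatou's lemma now gives $C_n[\varphi]=I[\varphi]$ almost surely, which is \ref{ii}.

\emph{Step 5: Variance.} For bounded continuous $g$, the inequality \ref{iii} passes to the limit directly. Such functions are dense in $L^2(\mu)$. By Step 3 and \eqref{eq:jensen}, the linear map $g\mapsto C_n[g]-I[g]$ is continuous from $L^2(\mu)$ to the square-integrable random variables. Hence \ref{iii} holds on all of $L^2(\mu)$.
\end{proof}

\subsection{Proof of the Main Results}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
By Lemma~\ref{lem:finite} and Proposition~\ref{prop:limit}, $\mu$ has a $(K,c)$-chain in both cases (a) and (b). It is nested by Lemma~\ref{lem:nested}. Case (a) is Theorem~\ref{thm:A}.

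For either chain, let $f\in L^2(\mu)$ and $s\in\F_{K(n)}\cap L^2(\mu)$. Exactness gives $C_n[f]-I[f]=C_n[f-s]-I[f-s]$. Applying \ref{iii} to $g=f-s$ yields
\begin{equation}\label{eq:rms}
\E\,\big|C_n[f]-I[f]\big|^2\le c_n\inf_{s\in\F_{K(n)}}\|f-s\|_{L^2(\mu)}^2.
\end{equation}
In case (b), this is the estimate of Theorem~\ref{thm:B}.
\end{proof}

\begin{remark}[Sharpness]\label{rem:sharp}
The bound $n$ in \ref{P1} cannot be lowered, even without nestedness. If $\varphi_2,\varphi_3,\dots$ are the indicators of disjoint sets of positive measure, every $\F_n$-exact formula has at least $n$ nodes.

One also cannot require \emph{exactly} $n$ nodes. Let $\mu$ be uniform on $\{-1,1\}^2$, and let $\varphi_2,\varphi_3$ be the two coordinates. Any three points of this set have the form $z,-z,z'$ with $z'\perp z$. So $\F_3$-exactness forces the weight of $z'$ to vanish.
\end{remark}

\section{Convergence and Error Analysis}\label{sec:error}

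Let $(C_n)$ be the chain of either theorem, with its parameters $K(n)$ and $c_n$.

\subsection{Uniform Estimates}

Both $C_n$ and $\mu$ are probability measures, and they agree on $\F_{K(n)}$. So almost every realization satisfies the Lebesgue inequality
\begin{equation}\label{eq:lebesgue}
\big|C_n[f]-I[f]\big|\le2\inf_{s\in\F_{K(n)}}\ \sup_{x\in\Omega}|f(x)-s(x)|
\end{equation}
simultaneously for all $n$ and all integrable $f$.

\subsection{A Strong Law for Integrable Functions}

The martingale structure controls all later formulas at once, even for discontinuous or unbounded integrands.

\begin{corollary}\label{cor:doob}
For $n\in\N$ and $f\in L^1(\mu)$, let $e_n^*(f)=\sup_{m\ge n}|C_m[f]-I[f]|$. Then, for $\lambda>0$,
\[
\PP\big(e_n^*(f)>\lambda\big)\le\frac2\lambda\inf_{s\in\F_{K(n)}}\|f-s\|_{L^1(\mu)}.
\]
If $f\in L^2(\mu)$, then also
\[
\E\,e_n^*(f)^2\le4c_n\inf_{s\in\F_{K(n)}}\|f-s\|_{L^2(\mu)}^2.
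\]
In particular, if $\bigcup_K\F_K$ is dense in $L^1(\mu)$, then $C_n[f]\to I[f]$ almost surely for each $f\in L^1(\mu)$.
\end{corollary}

\begin{proof}
Let $M_m=C_m[f]-I[f]$. For each $L>n$, the sequence $M_L,M_{L-1},\dots,M_n$ is a martingale. Doob's inequalities and $L\to\infty$ give
\[
\PP\big(e_n^*(f)>\lambda\big)\le\frac{\E|M_n|}{\lambda},\qquad \E\,e_n^*(f)^2\le4\,\E M_n^2 .
\]
For $s\in\F_{K(n)}$, exactness and unbiasedness give $\E|M_n|\le2\|f-s\|_{L^1(\mu)}$. Together with \eqref{eq:rms}, this proves both estimates. Under the density assumption, the nonincreasing sequence $e_n^*(f)$ tends to zero in probability, and hence almost surely.
\end{proof}

\section{Some Applications}\label{sec:app}

\subsection{Interpolatory Formulas on the Real Line}

For distinct $x_1,\dots,x_n\in\R$, the \emph{interpolatory formula} is the unique formula on these points, with real weights, that is exact for polynomials of degree less than $n$.

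\begin{corollary}\label{cor:line}
Let $\mu$ be a probability measure on $\R$ with infinite support and finite moments of all orders. There is a sequence of distinct points $x_1,x_2,\dots$ in the support of $\mu$ such that, for every $n$, the interpolatory formula on $x_1,\dots,x_n$ has nonnegative weights. Moreover:
\begin{enumerate}[label=(\alph*)]
\item every point eventually receives a positive weight, and keeps a positive weight from then on;
\item if $\mu$ is determined by its moments, the formulas converge to $I[f]$ for every continuous $f$ of at most polynomial growth.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\Omega$ be the support of $\mu$ and $\varphi_k(x)=x^{k-1}$. Fix a realization from Theorem~\ref{thm:A} that satisfies \ref{P1}--\ref{P3}, and put $S_n=\supp C_n$.

The polynomial $\prod_{y\in S_n}(x-y)^2$ vanishes on $S_n$ and has positive integral. So its degree $2|S_n|$ is at least $n$, and $\bigcup_nS_n$ is infinite. List its points in order of first appearance. By \ref{P1} and \ref{P2}, $S_n\subset\{x_1,\dots,x_n\}$. By uniqueness, $C_n$ is the interpolatory formula on $x_1,\dots,x_n$. This proves nonnegativity, and (a) follows from \ref{P2}.

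For (b), each moment of $C_n$ eventually equals that of $\mu$. By the method of moments, $C_n\to\mu$ weakly in the usual topology of $\R$. The higher moments are bounded, so any $f$ of polynomial growth is uniformly integrable with respect to the $C_n$.
\end{proof}

This covers all normalized Jacobi, Laguerre and Hermite weights. The degree $n-1$ is the best possible for a single sequence of points, even if negative weights are allowed.

\begin{proposition}
Let $\mu$ be as in Corollary~\ref{cor:line}. There is no sequence $x_1,x_2,\dots$ such that, for all large $n$, some formula $Q_n$ on $x_1,\dots,x_n$ is exact for polynomials of degree at most $n$.
\end{proposition}

\begin{proof}
The signed measure $Q_{n+1}-Q_n$ lives on at most $n+1$ points and annihilates all polynomials of degree at most $n$. Hence it is zero. So $Q_n$ is eventually a fixed formula that is exact for all polynomials. This fails for the square of its node polynomial.
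\end{proof}

\subsection{Polynomial Formulas in Several Variables}

Order the monomials on $\R^d$ by total degree, and apply Theorem~\ref{thm:A} with $\Omega$ the support of $\mu$ and $n=\binom{m+d}{d}$.

\begin{corollary}
Let $\mu$ be a probability measure on $\R^d$ with finite moments of all orders. There are finite subsets $X_0\subset X_1\subset\cdots$ of its support with $|X_m|\le\binom{m+d}{d}$ such that $X_m$ is the set of nodes of a positive CF of total degree $m$.
\end{corollary}

\subsection{Optimal Rates for Every Number of Nodes}

Let $\Omega$ be the $d$-dimensional torus with its uniform measure, and let $(\varphi_k)$ be the real trigonometric system ordered by the length of the frequency. For $r\ge0$, the $L^2$ distance from $f$ to $\F_K$ is $O(K^{-r/d})\|f\|_{H^r}$. So Theorem~\ref{thm:B} gives one nested positive method with
\[
\big(\E\,|C_n[f]-I[f]|^2\big)^{1/2}\le c(r,d)\,n^{-r/d-1/2}\,\|f\|_{H^r}\qquad\text{for all $n$ and all $r\ge0$.}
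\]
This is the optimal order for randomized methods \cite{novak}.

The same theorem applies to kernel quadrature, where positive formulas obtained by node removal were studied in \cite{hayakawa}.

\begin{corollary}
Let $\mathcal H$ have the reproducing kernel $\sum_{k\ge1}\sigma_ke_k(x)e_k(y)$. Assume that the series converges pointwise, the $e_k$ are orthonormal in $L^2(\mu)$, $\sigma_k\ge0$, and $\sum_k\sigma_k<\infty$. There is a random sequence of nested positive CFs, the $n$-th having at most $n$ nodes, such that for every $n$
\[
\E\sup_{\|f\|_{\mathcal H}\le1}\big|C_n[f]-I[f]\big|^2\le\frac{768}{n}\sum_{k\ge\lceil n/16\rceil}\sigma_k.
\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:B} with $\varphi_{k+1}=e_k$. The unit ball of $\mathcal H$ consists of the functions $\sum_k\alpha_k\sqrt{\sigma_k}\,e_k$ with $\sum_k\alpha_k^2\le1$. These series converge pointwise and in $L^2(\mu)$. So the supremum equals $\sum_k\sigma_k|C_n[e_k]-I[e_k]|^2$. The terms with $k<\lceil n/16\rceil$ vanish. Each remaining term has expectation at most $768\,\sigma_k/n$.
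\end{proof}

\section{Concluding Thoughts}\label{sec:end}

Requiring positive formulas to be nested costs nothing compared with Tchakaloff's bound, for any probability measure on a standard Borel space and any sequence of integrable functions. Two questions remain. Can the nodes be computed one after another for the classical weights? And is there a sequence in $[-1,1]$ whose $n$-th interpolatory formula for Lebesgue measure has $n$ strictly positive weights for every $n$?

\end{document}
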